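\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\mean}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[Elliptic functions and Siegel-Veech constants]{Elliptic functions, the kernel foliation, and Siegel-Veech constants}
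\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen proved that the Siegel-Veech constants for saddle connections between the two zeros are $25/9$, $3$ and $2/9$ on the Prym eigenform loci of non-square discriminant in $\Omega\Mcal_3(2,2)^\odd$. We give a short direct proof. One integration by parts along the kernel foliation, applied to four explicit functions, yields a triangular linear system for the constants, and the discriminant does not appear in it. No volume or Euler characteristic is computed, and no modular form or compactification of the locus is used.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Statement of the result}
Let $\Omega E_D(2,2)^\odd$ be the locus of Prym eigenforms of discriminant $D$ in the odd component of the stratum $\Omega\Mcal_3(2,2)$. These loci were discovered by McMullen~\cite{McM06}. For $D>9$, Lanneau and Nguyen~\cite{LN18} showed that the locus has one component if $D\equiv 0,4\,[8]$, two if $D\equiv 1\,[8]$, and none if $D\equiv 5\,[8]$.

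Fix a component, and let $\Ncal$ be the space of its elements $X=(X,\omega)$ together with a numbering $z_1,z_2$ of the zeros. The set $\Ncal_1\subset\Ncal$ of surfaces of unit area carries the affine $\SL(2,\R)$-invariant probability measure $\mu$ (see \cite{EMM15}). Let $V(X)\subset\C$ be the set of periods of the saddle connections from $z_1$ to $z_2$. For $k=1,2,3$, let $V_k(X)$ be the set of vectors that are the period of exactly $k$ of them. By \cite{Vee98,EM01} there are finite constants $c_k(D)$, the Siegel-Veech constants for multiplicity $k$, such that
\begin{equation}\label{eq:SV}
\int_{\Ncal_1}\sum_{v\in V_k(X)}\psi(v)\,d\mu(X)=c_k(D)\int_\C\psi(v)\,dv
\end{equation}
for all measurable $\psi\geq0$, where $dv$ is the Lebesgue measure. The purpose of this paper is to give a simpler proof of the main theorem of \cite{Ng26}.

\begin{Theorem}[Nguyen]\label{th:main}
Let $D>9$ be a non-square integer with $D\equiv0,1,4\,[8]$. On each component of $\Omega E_D(2,2)^\odd$,
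$$
c_1(D)=\frac{25}{9},\qquad c_2(D)=3,\qquad c_3(D)=\frac29 .
$$
\end{Theorem}

The only earlier proof we know of has three stages. In \cite{Ng25}, Nguyen compactifies the locus and its universal curve, and uses intersection theory to express the constants through the Euler characteristics of three families of curves. For two of the families, these had been related to Hilbert modular surfaces by Bainbridge~\cite{Bai07} and M\"oller~\cite{Mo14}. The third family is treated in \cite{Ng26}, using identities between modular forms of weight $5/2$ and a case analysis on the power of $2$ in $D$.

Our proof replaces all three stages. Besides the facts needed to state the theorem, it uses the basic properties of $\Ncal$ recalled in \S\ref{subsec:coord} and classical function theory. It applies to each component separately. It also gives the constants of the whole Prym locus $\tilde\Qcal(4,-1^4)$ (see Appendix~\ref{sec:app}).

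\subsection{Ideas of the proof}
The leaves of the kernel foliation of $\Ncal$ are obtained by varying the relative period $t=\int_{z_1}^{z_2}\omega$ while the absolute periods stay fixed. Suppose that $H$ is a function with constant derivative $\partial H/\partial\bar t$ and with at worst simple poles where the zeros collide. Stokes' formula should then equate this constant, up to a factor $-\pi$, with the mean density of the residues of $H$. The Siegel-Veech constants are the densities of the collisions, so we obtain a linear equation for them. This is made precise in \S\ref{sec:stokes}.

The quotient of $X$ by the Prym involution is an elliptic curve. In \S\ref{sec:functions} we use it to write down four meromorphic functions on $X$, two of them constant, whose mean values are functions $H$ of the required kind. Their residues are computed in \S\ref{sec:limits} on three rational curves, one for each multiplicity. These curves do not depend on $D$, which explains why the constants do not.

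Several ingredients have antecedents. In genus two, Bainbridge~\cite{Bai10} computed volumes by viewing the measured kernel foliation of McMullen~\cite{McM07} as a closed current. Nguyen~\cite{Ng25} pairs a related current with relations between divisors that come from the elliptic quotient. Our integration by parts is an elementary substitute for such pairings. Siegel-Veech constants also occur as boundary terms in the work of Eskin, Kontsevich and Zorich~\cite{EKZ14}, where the integration is along Teichm\"uller discs. The three kinds of collision are described in \cite[\S8]{LN16}, and rational curves attached to configurations of saddle connections appear in \cite[\S8]{CMSZ20}, following \cite{EMZ03}. We prove what we need about them.

\section{Integration by parts along the kernel foliation}\label{sec:stokes}
\subsection{Basic properties of the eigenform loci}\label{subsec:coord}
We use the following standard facts.
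\begin{enumerate}
\item Each $X\in\Ncal$ has a unique Prym involution $\tau$. It has four fixed points, exchanges $z_1$ and $z_2$, and satisfies $\tau^*\omega=-\omega$ (see \cite[\S\S2--3]{LN18}). A superscript $-$ will denote the anti-invariant part of (co)homology.

\item The locus $\Ncal$ is closed in its stratum and is $\GL^+(2,\R)$-invariant. Near $(X_0,\omega_0)$ it has holomorphic coordinates $(p,t)$. Here $p=[\omega]$ varies in the complex plane spanned by $\Re\omega_0$ and $\Im\omega_0$ in $H^1(X_0,\C)^-$, and $t$ is the period of any chosen path from $z_1$ to $z_2$ (see \cite{McM06} and \cite[\S2]{LN18}). The group acts by $g(p,t)=(gp,gt)$, and the area depends only on $p$. Thus $d\mu=dp\,dt$, where $dp$ is an $\SL(2,\R)$-invariant measure on $\{\Area(p)=1\}$ and $dt$ is the Lebesgue measure on $\C$.

\item Let $\ell(X)$ be the length of a shortest saddle connection. For $\eps>0$, the set $\{\ell\geq\eps\}\subset\Ncal_1$ is compact (Masur's criterion, see \cite{MT02}).
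\end{enumerate}
A change of path adds an absolute period to $t$, so the operator $\bar\partial:=\partial/\partial\bar t$ is globally defined. The arithmetic hypothesis enters through the next lemma.

\begin{Lemma}\label{lm:inj}
A class in $H_1(X,\Q)^-$ with zero period is zero.
\end{Lemma}
\begin{proof}
Real multiplication makes $H_1(X,\Q)^-$ a vector space of dimension two over the field $K=\Q(\sqrt D)\subset\R$. The period map to $\C$ is $K$-linear because $\omega$ is an eigenform. Its image spans $\C$ over $\R$ because the area is positive. So the image has dimension two over $K$.
\end{proof}

\subsection{A transversal}
Let
$$
Z=\{Y\in\Ncal_1,\ 1\in V(Y)\},\qquad Z_k=\{Y\in\Ncal_1,\ 1\in V_k(Y)\}.
$$
The set $Z=Z_1\sqcup Z_2\sqcup Z_3$ is a countable union of local transversals $\{t=1\}$ to the kernel foliation, so it carries the measure $\nu=dp$. For $Y\in Z$ and $T>0$ put
$$
Y_T=\diag(1,T)\cdot Y .
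$$
We call $Y$ \emph{generic} if all its horizontal saddle connections go from $z_1$ to $z_2$ with period $1$. In this case $\ell(Y_T)=1$ for all large $T$. Indeed, $Y$ has finitely many saddle connections of length at most $1$, and the non-horizontal ones become long.

\begin{Lemma}\label{lm:unfold}
For $v\in\C^*$ let $g_v=v\cdot\diag(1,|v|^{-2})\in\SL(2,\R)$. For every non-negative or integrable function $\psi(X,v)$,
\begin{equation}\label{eq:unfold}
\int_{\Ncal_1}\sum_{v\in V(X)}\psi(X,v)\,d\mu(X)=\int_\C\int_Z\psi(g_vY,v)\,d\nu(Y)\,dv .
\end{equation}
Moreover $\nu(Z_k)=c_k(D)$, and $\nu$-almost every $Y$ is generic.
\end{Lemma}
\begin{proof}
Since $g_v$ sends $1$ to $v$, the map $(Y,v)\mapsto(g_vY,v)$ is a bijection from $Z\times\C^*$ onto $\{(X,v),\ v\in V(X)\}$. Take for $t$ the period of a saddle connection realizing $v$. The map then reads $(p,v)\mapsto(g_vp,v)$, and it preserves $dp\,dv$. This proves \eqref{eq:unfold}. It also preserves multiplicities, so comparison with \eqref{eq:SV} gives $\nu(Z_k)=c_k(D)$.

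Closed saddle connections have period $\rho\ne0$, and those from $z_1$ to $z_2$ have period $t+\rho$, where $\rho$ is an absolute period. If $\rho\neq0$, such a vector is parallel to $t$ only when $t\in\R\rho$. For fixed $p$ this confines $t$ to countably many lines. The last assertion now follows from \eqref{eq:unfold}.
\end{proof}

\subsection{The residue formula}
\begin{Proposition}\label{prop:stokes}
Let $H:\Ncal\to\C$ be a smooth function, and let $\kappa,C$ be constants such that
\begin{itemize}
\item[(i)] $H(X,\lambda\omega)=\lambda^{-1}H(X,\omega)$ for all $\lambda\in\C^*$,
\item[(ii)] $|H(X)|\leq C$ whenever $\ell(X)=1$,
\item[(iii)] $\bar\partial H=\pi\kappa$ on $\Ncal_1$.
\end{itemize}
If $L(Y)=\lim_{T\to\infty}H(Y_T)$ exists for all generic $Y\in Z$, then
$$
\int_Z L\,d\nu=-\kappa .
$$
\end{Proposition}
\begin{proof}
Locally, $\ell$ is the minimum of the lengths of finitely many saddle connections. Hence
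$$
\chi_\eps=\min\bigl(1,\max(0,\ell^2/\eps-1)\bigr)
$$
is a locally Lipschitz function on $\Ncal_1$, and it has compact support. As $d\mu=dp\,dt$, a partition of unity shows that $\int\bar\partial(\chi_\eps H)\,d\mu=0$.

Outside a null set, either all the shortest saddle connections are closed, or they all go from $z_1$ to $z_2$ with the same period $v$. In the first case $\bar\partial(\ell^2)=0$, and in the second $\bar\partial(\ell^2)=\bar\partial(v\bar v)=v$. Put $T=|v|^{-2}$. Then $\ell(g_vY)=|v|\,\ell(Y_T)$, and $vH(g_vY)=H(Y_T)$ by (i). So (iii) and \eqref{eq:unfold} give
$$
-\pi\kappa\int\chi_\eps\,d\mu=\int H\,\bar\partial\chi_\eps\,d\mu
=\frac1\eps\int_{\eps<|v|^2<2\eps}\left(\int_{\{Y\in Z,\ \ell(Y_T)=1\}}H(Y_T)\,d\nu(Y)\right)dv .
$$
Let $\eps\to0$. The left side tends to $-\pi\kappa$. On the right, the annulus has area $\pi\eps$. The inner integral tends to $\int_ZL\,d\nu$ as $T\to\infty$ by dominated convergence, since (ii) holds and $\nu$ is finite.
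\end{proof}

\section{Four functions from the elliptic quotient}\label{sec:functions}
Let $X\in\Ncal$. The quotient $X/\tau$ has genus one. Write it as $\C/\Lambda$, with coordinate $u$ and with origin at the image of the zeros. Then $u$ is a local coordinate on $X$ at $z_1$, and we scale it so that
\begin{equation}\label{eq:norm}
\omega=(u^2+O(u^3))\,du\quad\text{at }z_1 .
\end{equation}
This determines $u$ up to a cube root of unity. Let $\wp$ be the Weierstrass function of $\Lambda$. Define three meromorphic functions $\varphi,x,y$ on $X$ and two numbers $a,b$ by
$$
\varphi=\frac{du}{\omega},\qquad x=\wp(u),\qquad y=-\tfrac12\wp'(u),\qquad u^4\varphi^2=1+au+bu^2+O(u^3).
$$
Under $\tau$, the function $\varphi$ is odd and $x,y$ are even. Their only poles are $z_1$ and $z_2$. At $z_1$ we have $\varphi\sim u^{-2}$ and
\begin{equation}\label{eq:xy}
x=u^{-2}+O(u),\qquad y=u^{-3}+O(u).
\end{equation}
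The zeros of $\varphi$ are the fixed points of $\tau$, and they are simple.

Replacing $(\omega,u)$ by $(\lambda^3\omega,\lambda u)$ divides $a,b,x,y$ by $\lambda,\lambda^2,\lambda^2,\lambda^3$. So each of the functions
$$
h=a^3,\quad ab,\quad ax,\quad y
$$
is independent of the cube root and is homogeneous of degree $-1$ in $\omega$. The form $h\omega$ has at worst simple poles, so we can define the mean value
$$
\mean h(X)=\frac1{\Area(X)}\cdot\frac i2\int_Xh\,\omega\wedge\ol\omega .
$$
This section is devoted to the following statement.

\begin{Proposition}\label{prop:functions}
The functions $\mean{a^3},\mean{ab},\mean{ax},\mean y$ are smooth and satisfy conditions {\rm(i)--(iii)} of Proposition~\ref{prop:stokes}, with $\kappa=0,0,0,1$ respectively.
\end{Proposition}

\subsection{A uniform bound}
Recall Koebe's theorems on univalent functions $u(w)=w+O(w^2)$ on the unit disc \cite[Ch.~2]{Dur83}. These functions form a compact family, their images contain $\{|u|<1/4\}$, and
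$$
|w|(1+|w|)^{-2}\leq|u(w)|\leq|w|(1-|w|)^{-2}.
$$

\begin{Lemma}\label{lm:bound}
Let $d$ denote the flat distance to $\{z_1,z_2\}$. There is an absolute constant $C$ such that, if $\ell(X)=1$, then
$$
|a|,|b|\leq C\qquad\text{and}\qquad|\varphi|,|x|,|y|\leq C(1+1/d)\quad\text{on }X .
$$
\end{Lemma}
\begin{proof}
The open balls of radius $1/2$ about $z_1$ and $z_2$ are disjoint embedded cones, and $\tau$ exchanges them. So the first one embeds in $\C/\Lambda$. It has a coordinate $w=u+O(u^2)$ in which $\omega=w^2dw$ and $d=|w|^3/3$, and it contains the disc $|w|<1$. Thus $u(w)$ is univalent on this disc, and its image embeds in $\C/\Lambda$.

Compactness bounds $w^2\varphi=u'(w)$ for $|w|\leq1/8$. It also bounds $a$ and $b$, which are polynomials in the Taylor coefficients of $u(w)$. Since $\{|u|<1/4\}$ embeds in $\C/\Lambda$, distinct points of $\Lambda$ are at least $1/2$ apart. Hence $\sum_{\lambda\in\Lambda\setminus\{0\}}|\lambda|^{-3}$ is uniformly bounded, and the Weierstrass series bounds $x-u^{-2}$ and $y-u^{-3}$ for $|u|\leq1/4$.

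For $|w|\leq1/8$ we have $|w|/2\leq|u|\leq2|w|$. Therefore $\varphi,x,y$ are uniformly $O(|w|^{-3})=O(1/d)$ on this disc, and likewise on its image under $\tau$. The maximum principle bounds them on the rest of $X$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:functions}}
\begin{proof}
Condition (i) is the homogeneity of $h$. Condition (ii) follows from Lemma~\ref{lm:bound}: the two cones of radius $1/2$ have total area $3\pi/2$, the integral of $1/d$ over them is $6\pi$, and $1/d\leq2$ outside them.

The form $\eta=h\omega$ is holomorphic in the first three cases. For $h=y$ it has simple poles, with residue $1$ at $z_1$ by \eqref{eq:norm} and \eqref{eq:xy}. So in every case its residues at $z_1,z_2$ are $\kappa,-\kappa$. Cut $X$ into a polygon along a symplectic system of loops $\alpha_j,\beta_j$ avoiding the zeros. Let $F$ be a primitive of $\omega$ on the polygon, and take $t=F(z_2)-F(z_1)$. Stokes' formula for $\ol F\eta$ gives Riemann's bilinear relation
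$$
\frac i2\int_X\eta\wedge\ol\omega
=\frac i2\sum_{j=1}^3\left(\int_{\alpha_j}\eta\int_{\beta_j}\ol\omega-\int_{\beta_j}\eta\int_{\alpha_j}\ol\omega\right)+\pi\kappa\,\bar t ,
$$
where the last term comes from small circles around $z_1$ and $z_2$. The form $\eta$ depends holomorphically on $(p,t)$, and so do its periods. The periods of $\ol\omega$ depend only on $p$. Smoothness and (iii) follow.
\end{proof}

\section{Limits under vertical stretching}\label{sec:limits}
Throughout this section $Y\in Z_k$ is generic, and $G$ is the union of its $k$ horizontal saddle connections. We compute the limits required by Proposition~\ref{prop:stokes}.

\begin{Proposition}\label{prop:limits}
If $k=3$, then $Y\setminus G$ has three components, exactly one of which is $\tau$-invariant; let $A(Y)$ be its area. We have
$$
\lim_{T\to\infty}\bigl(\mean{a^3},\mean{ab},\mean{ax},\mean y\bigr)(Y_T)=
\begin{cases}
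\left(-\frac{32}{15},\ 0,\ 0,\ 0\right)&\text{if }k=1,\\[3pt]
\left(-\frac{32}{3},\ -\frac{32}{9},\ -\frac89,\ 0\right)&\text{if }k=2,\\[3pt]
\left(\frac{512}{3},\ 48,\ 24A(Y),\ -9A(Y)\right)&\text{if }k=3.
\end{cases}
$$
\end{Proposition}

\subsection{The limit surface}
We call \emph{sides} of $G$ the components of $U\setminus G$, where $U$ is a regular neighborhood of $G$.

\begin{Lemma}\label{lm:config}
The surface $U$ is a sphere with $k$ holes. Each side makes the same angle $2\pi m$ at $z_1$ and at $z_2$, and the values of $m$ are $(3)$, $(2,1)$, $(1,1,1)$ for $k=1,2,3$ respectively. If $k=3$, the three sides lie in distinct components of $Y\setminus G$.
\end{Lemma}
\begin{proof}
The involution $\tau$ permutes the edges of $G$ and reverses their orientations. Suppose that it preserves two edges $\gamma,\gamma'$. The simple closed curve $\gamma-\gamma'$ is anti-invariant with zero period, so it separates $Y$ by Lemma~\ref{lm:inj}. As $\tau$ is a half-turn about the midpoint of $\gamma$, it exchanges the two halves of $Y$. This is impossible in genus three. So $\tau$ preserves at most one edge.

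Let $P_j$, $j\in\Z/3$, be the rightward directions at $z_1$ in counterclockwise order. The $\tau P_j$ are then the leftward directions at $z_2$, also in counterclockwise order. If an edge joins $P_j$ to $\tau P_{j'}$, its image joins $P_{j'}$ to $\tau P_j$. After a cyclic renumbering, the edges are therefore $\gamma_j$, joining $P_j$ to $\tau P_{-j}$, where $j$ runs over $\{0\}$, $\{\pm1\}$ or $\{0,\pm1\}$. The reversal $j\mapsto-j$ gives the first two assertions.

Let $k=3$. The cycle $\gamma_1+\gamma_{-1}-2\gamma_0$ is anti-invariant with zero period, so it is null-homologous. Any two sides are adjacent along an edge. If they lay in the same component of $Y\setminus G$, some loop would cross $G$ exactly once, and it would have non-zero intersection number with this cycle.
\end{proof}

Extend $G$ to a ribbon graph $\Gamma$ by attaching an infinite ray in each of the remaining horizontal directions at $z_1$ and $z_2$. All edges of $G$ have period $1$, so there is a horizontal coordinate $F:\Gamma\to\R$ with $F(z_1)=-1/2$ and $F(z_2)=1/2$. It maps each boundary line of $\Gamma$ isometrically onto $\R$. Glue a half-plane to each of these lines. We obtain a translation surface $(S,\omega)$ with an involution $\tau$, on which $F$ extends to a primitive $F:S\to\C$ of $\omega$. For $R>1$ put
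$$
S^R=\{|\Re F|\leq R,\ |\Im F|\leq R\}.
$$
Since $Y$ is generic, the rays of $\Gamma$ correspond to disjoint infinite separatrices of $Y$. Hence the thin set $\{|\Re F|\leq R,\ |\Im F|\leq R/T\}$ embeds in $Y$ for large $T$. Stretching vertically, we see that \emph{for each $R$ and all large $T$, the set $S^R$ embeds in $Y_T$, compatibly with $\omega$, $\tau$ and the numbering of the zeros}.

\begin{Lemma}\label{lm:model}
The surface $S$ is a Riemann sphere with $k$ punctures. It has a coordinate $r$ in which $\tau(r)=-r$, $z_1=1$, $z_2=-1$, and $t_k\omega=\omega_k$, where
\begin{align*}
\omega_1&=2(r^2-1)^2\,dr, & t_1&=-\tfrac{32}{15},\\
\omega_2&=\frac{(r^2-1)^2}{4r^2}\,dr, & t_2&=\tfrac43,\\
\omega_3&=\frac{(r^2-1)^2}{2(3r^2+1)^2}\,dr=d\left(\frac{r^3+3r}{6(3r^2+1)}\right), & t_3&=-\tfrac13 .
\end{align*}
The punctures are the poles of $\omega_k$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lm:config}, $S$ has genus zero and $k$ ends. The map $F$ is a finite branched covering, so the ends are punctures and $F$ is a rational function. A side of angle $2\pi m$ contains $2(2m-1)$ rays, and the corresponding end is made of as many half-planes. So $F$ has a pole of order $2m-1$ there, and $\omega$ has a pole of order $2m$ with zero residue.

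Choose $r$ with $\tau(r)=-r$ and $z_1=1$; we may still replace $r$ by $1/r$. The involution permutes the poles and preserves their orders. For $k=1$ we can thus put the pole at $\infty$. For $k=2$ we can put the poles of orders $4$ and $2$ at $\infty$ and $0$. For $k=3$ we can put the three double poles at $\infty$ and $\pm r_0$. In this last case the vanishing of the residue at $r_0$ reads $4r_0/(r_0^2-1)=1/r_0$, that is, $3r_0^2=-1$.

In each case $\omega$ has the same divisor as $\omega_k$. Since $\int_{z_1}^{z_2}\omega=1$, the ratio $\omega_k/\omega$ equals $\int_1^{-1}\omega_k=t_k$.
\end{proof}

\subsection{The limit functions}
Equip $Y_T$ with the form $t_k\omega$, which restricts to $\omega_k$ on $S^R$, and let $u,\varphi,x,y,a,b$ be the associated objects. Condition \eqref{eq:norm} says that $(du/dr)^3=8,\,1,\,1/8$ at $r=1$, for $k=1,2,3$ respectively. We choose the positive cube root.

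\begin{Lemma}\label{lm:conv}
As $T\to\infty$, the numbers $a,b$ converge, $u$ converges near $z_1$, and $x,y$ converge locally uniformly on $S\setminus\{z_1,z_2\}$. The limits are as follows.
$$
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c}
k&u&u^4\varphi^2&(a,b)&(x,y)\\ \hline
1&r^2-1&1+u&(1,0)&(u^{-2},\,u^{-3})\\
2&\log r&e^{-2u}(u/\sinh u)^4&(-2,\frac43)&\left(\frac13+\frac1{\sinh^2u},\ \frac{\cosh u}{\sinh^3u}\right)\\
3&\frac{r^2-1}{3r^2+1}&(1+u)(1-3u)^3&(-8,18)&(u^{-2},\,u^{-3})
\end{array}
$$
\end{Lemma}
\begin{proof}
For large $T$, Lemma~\ref{lm:bound} applies up to the fixed rescaling by $t_k$. By Montel's theorem it suffices to identify the limits along a sequence for which $\varphi,x,y$ converge. Their Laurent coefficients at $z_1$ then converge too, and so do $du=\varphi\omega_k$, $a$ and $b$. The limit functions are bounded near the punctures. So they are rational functions of $r$ with poles only at $\pm1$.

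The limit of $\varphi$ is odd and has double poles, so it has the form
$$
\varphi=\frac{r(\alpha+\beta r^2)}{(r^2-1)^2},\qquad\alpha+\beta\neq0 .
$$
We claim that $\beta=0$. By Hurwitz's theorem, the zeros of $\varphi$ in $S$ are simple and fixed by $\tau$. So if $\beta\neq0$, the roots of $\alpha+\beta r^2$ are punctures.
\begin{itemize}
\item If $k=1$, there is no finite puncture.
\item If $k=2$, we get $\alpha=0$. Then $\varphi^3\omega_2$ is a non-zero multiple of $r^7dr/(r^2-1)^4$, which has residue $1/2$ at $r=1$. But on $Y_T$ the form $\varphi^3\omega$ is $\tau$-invariant with poles only at $z_1,z_2$. Its two residues are equal and have sum zero, so they vanish.
\item If $k=3$, then $du=\varphi\omega_3$ is a non-zero multiple of $r\,dr/(3r^2+1)$, which has non-zero residues at the punctures. But on $Y_T$ the form $du$ is holomorphic, and each boundary loop of $S^R$ is null-homologous by Lemma~\ref{lm:config}.
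\end{itemize}
This proves the claim. Integrating $du=\varphi\omega_k$, with the chosen value of $du/dr$ at $r=1$, gives the column $u$. The next two columns follow by substitution. Finally, an even rational function of $r$ with poles only at $\pm1$ is determined by its principal part and constant term at $r=1$. The functions in the last column are of this kind and satisfy \eqref{eq:xy}, so they are the limits of $x$ and $y$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:limits}}
\begin{proof}
For $k=3$, the components of $Y\setminus G$ correspond to the three punctures by Lemma~\ref{lm:config}. Only the puncture $r=\infty$ is fixed by $\tau$, which gives the first assertion.

By Lemma~\ref{lm:conv}, the limit of $(a^3,ab,ax,y)$ takes the following values at the punctures:
$$
\begin{array}{lll}
k=1:&(1,0,0,0)&\text{at }r=\infty,\\[2pt]
k=2:&(-8,-\frac83,-\frac23,0)&\text{at both }r=0\text{ and }r=\infty,\\[2pt]
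k=3:&(-512,-144,-72,27)&\text{at }r=\infty,\\[2pt]
&(-512,-144,0,0)&\text{at the two other punctures.}
\end{array}
$$
Let $h$ be one of the four functions, and let $\delta>0$. Take $R$ large, and then $T$ large. On each boundary loop of $S^R\subset Y_T$, the function $h$ is within $\delta$ of the value listed for the corresponding puncture. For $k=1,2$ this value is the same for all the loops. For $k=3$ each component of $Y_T\setminus S^R$ is bounded by a single loop. In all cases, the maximum principle shows that $h$ stays within $\delta$ of the listed value on the whole component.

The area of $Y_T$ tends to infinity, while the area of $S^R$ and the integral of $|h|$ over $S^R$ stay bounded, by Lemma~\ref{lm:bound}. Stretching preserves ratios of areas. Hence the mean of $h$ tends to the listed value if $k=1,2$. If $k=3$, it tends to the average of the two listed values with weights $A(Y)$ and $1-A(Y)$. To return from $t_k\omega$ to $\omega$ we multiply these limits by $t_k$, by homogeneity, and we obtain the stated values.
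\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\begin{proof}
Write $c_k=c_k(D)=\nu(Z_k)$ and $c_*=\int_{Z_3}A\,d\nu$. By Propositions~\ref{prop:functions} and~\ref{prop:limits}, we can apply Proposition~\ref{prop:stokes} to $\mean y$, $\mean{ax}$, $\mean{ab}$ and $\mean{a^3}$. This gives, in that order,
\begin{align*}
-9c_*&=-1,\\
-\tfrac89\,c_2+24\,c_*&=0,\\
-\tfrac{32}9\,c_2+48\,c_3&=0,\\
-\tfrac{32}{15}\,c_1-\tfrac{32}3\,c_2+\tfrac{512}3\,c_3&=0 .
\end{align*}
Solving from the top, we find $c_*=1/9$, $c_2=3$, $c_3=2/9$, and $c_1=80c_3-5c_2=25/9$.
\end{proof}

\begin{Remark}
The relation between Euler characteristics that is proved with modular forms in \cite{Ng26} can now be recovered. In the notation of \cite{Ng25}, the main theorem of that paper gives $c_3/c_1=\chi(W_D(0^3))/(5\chi(W_D(4)))$. Theorem~\ref{th:main} therefore implies $\chi(W_D(0^3))=\frac25\chi(W_D(4))$, and $\chi(W_D(4))$ is computed in \cite{Mo14}.
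\end{Remark}

\appendix
\section{The Prym locus $\tilde\Qcal(4,-1^4)$}\label{sec:app}
Let $\tilde\Qcal(4,-1^4)$ be the locus of all orienting double covers of quadratic differentials in $\Qcal(4,-1^4)$. Its constants are derived from Masur-Veech volumes in \cite[App.~A]{Ng26}. They also follow from the argument above.

\begin{Theorem}[Nguyen]
The Siegel-Veech constants of $\tilde\Qcal(4,-1^4)$ for multiplicities $1,2,3$ are $25/9$, $3$, $2/9$.
\end{Theorem}
\begin{proof}
Take for $\Ncal$ the space of these covers, with the involution $\tau$ and the numbering of the zeros as part of the data. The description in \S\ref{subsec:coord} remains valid, with $p$ now varying in all of $H^1(X_0,\C)^-$. The conclusion of Lemma~\ref{lm:inj} holds when $p$ avoids countably many complex hyperplanes, hence for $\nu$-almost every $Y\in Z$. That lemma was applied only to generic $Y$, in Lemma~\ref{lm:config}. We add its conclusion to the definition of a generic surface, and the rest of the proof is unchanged.
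\end{proof}

\begin{thebibliography}{99}

\bibitem{Bai07} M.~Bainbridge, \emph{Euler characteristics of Teichm\"uller curves in genus two}, Geom. Topol. \textbf{11} (2007), 1887--2073.

\bibitem{Bai10} M.~Bainbridge, \emph{Billiards in L-shaped tables with barriers}, Geom. Funct. Anal. \textbf{20} (2010), 299--356.

\bibitem{CMSZ20} D.~Chen, M.~M\"oller, A.~Sauvaget, and D.~Zagier, \emph{Masur-Veech volumes and intersection theory on moduli spaces of Abelian differentials}, Invent. Math. \textbf{222} (2020), 283--373.

\bibitem{Dur83} P.~Duren, \emph{Univalent functions}, Grundlehren Math. Wiss. \textbf{259}, Springer, 1983.

\bibitem{EKZ14} A.~Eskin, M.~Kontsevich, and A.~Zorich, \emph{Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow}, Publ. Math. IH\'ES \textbf{120} (2014), 207--333.

\bibitem{EM01} A.~Eskin and H.~Masur, \emph{Asymptotic formulas on flat surfaces}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 443--478.

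\bibitem{EMZ03} A.~Eskin, H.~Masur, and A.~Zorich, \emph{Moduli spaces of Abelian differentials: the principal boundary, counting problems, and the Siegel-Veech constants}, Publ. Math. IH\'ES \textbf{97} (2003), 61--179.

\bibitem{EMM15} A.~Eskin, M.~Mirzakhani, and A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\SL(2,\R)$ action on moduli space}, Ann. of Math. \textbf{182} (2015), 673--721.

\bibitem{LN16} E.~Lanneau and D.-M.~Nguyen, \emph{$\GL^+(2,\R)$-orbits in Prym eigenform loci}, Geom. Topol. \textbf{20} (2016), 1359--1426.

\bibitem{LN18} E.~Lanneau and D.-M.~Nguyen, \emph{Connected components of Prym eigenform loci in genus three}, Math. Ann. \textbf{371} (2018), 753--793; arXiv:1408.1064.

\bibitem{MT02} H.~Masur and S.~Tabachnikov, \emph{Rational billiards and flat structures}, Handbook of dynamical systems, Vol.~1A, North-Holland, 2002, 1015--1089.

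\bibitem{McM06} C.~McMullen, \emph{Prym varieties and Teichm\"uller curves}, Duke Math. J. \textbf{133} (2006), 569--590.

\bibitem{McM07} C.~McMullen, \emph{Foliations of Hilbert modular surfaces}, Amer. J. Math. \textbf{129} (2007), 183--215.

\bibitem{Mo14} M.~M\"oller, \emph{Prym covers, theta functions and Kobayashi curves in Hilbert modular surfaces}, Amer. J. Math. \textbf{136} (2014), 995--1021.

\bibitem{Ng25} D.-M.~Nguyen, \emph{Intersection theory and Siegel-Veech constants for Prym eigenform loci in $\Omega\Mcal_3(2,2)^\odd$}, arXiv:2510.23333 (2025).

\bibitem{Ng26} D.-M.~Nguyen, \emph{Hilbert surfaces, modular forms, and Siegel-Veech constants}, arXiv:2602.19901 (2026).

\bibitem{Vee98} W.~Veech, \emph{Siegel measures}, Ann. of Math. \textbf{148} (1998), 895--944.

\end{thebibliography}
\end{document}
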